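# Ultraspinning instability: the onset surface for arbitrary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stationary axisymmetric zero-modes of Myers-Perry black holes in every dimension $d\geq6$ and for arbitrary angular momenta. For the leading harmonic, we prove that each ray in spin space contains a unique critical rotation, for which we give explicit bounds. The critical solutions form a continuous closed hypersurface, which joins the singly-spinning and equal-spin sectors and lies strictly between the ultraspinning surface and extremality. We give a criterion for infinitely many zero-modes to accumulate at extremality. In the $d=7$ family with two equal spins, we show that the onset line preserving all the isometries ends on the extremality curve.

## 1 Introduction

Rotation destabilizes black holes in higher dimensions. Emparan and Myers argued that a singly-spinning Myers-Perry (MP) black hole [1] in $d\geq6$ becomes unstable once its horizon is sufficiently flattened, and that a stationary zero-mode marks the onset [2]. Such modes were found numerically for a single spin [3] and for equal spins in odd $d$ [4,5]. The *ultraspinning conjecture* of [3,4] allows them only where the thermodynamic Hessian has at least two negative eigenvalues.

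Dias, Monteiro and Santos [6] connected these two sectors. For $d=7$ and spins $(a,a,b)$, they found numerically an onset line running from one sector to the other. The line appeared to precede extremality everywhere, although they could not be sure of this at small $b$. They also asked whether infinitely many onset lines fit in before extremality, and whether some of them end there.

Later work took three directions.

- At extremality, Hollands and Ishibashi [7] proved the near-horizon instability criterion of Durkee and Reall [5]. It is met for equal spins in $d\geq6$ [5,8].
- Onsets were computed in the $1/d$ expansion [9].
- The perturbation equations were recently separated. Santos [10] treated a single spin and obtained the onsets numerically, as limits of growing modes. Ref. [11] treats $d=5$, Ref. [12] announces an extension of its four-dimensional method to all $d$, and Ref. [13] separates the equations in arbitrary dimension by means of a scalar potential.

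To our knowledge, the existence, uniqueness and position of the onset for general spins at finite $d$ have not been established.

Here we prove the picture suggested by [6], in every $d\geq6$ and with all spins independent. Our main result is Theorem 4. The leading harmonic has a zero-mode on a continuous hypersurface which meets each ray in spin space once, after the ultraspinning surface and before extremality. Theorems 3 and 5 address the questions of [6] about the approach to extremality.

We do not claim separability itself as new, and our stationary ansatz may be a limit of that in [13]. We verify it directly and use no result of [10–13] in the proofs. Its form was suggested by the Maxwell ansatz of Lunin and of Krtouš, Frolov and Kubizňák [14]. As in [6], an onset means a regular stationary zero-mode. We do not prove that modes grow beyond it, nor that our modes exhaust all zero-modes.

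Section 2 describes the background. Section 3 constructs the perturbations and reduces them to a Sturm-Liouville problem, and Section 4 contains the results. The longer calculations are in the appendices.

## 2 Myers-Perry black holes with arbitrary spins

### 2.1 Solution

Let $n=\lfloor(d-1)/2\rfloor$. Set $e=1$ for odd $d$ and $e=\frac12$ for even $d$. We order the spins as $a_1^2\leq\dots\leq a_n^2$, write $z=r^2$, and define

$$W(z)=z^{-e}\prod_{i=1}^n(z+a_i^2),\qquad \theta(z)=\frac{zW'}{W}=\sum_{i=1}^n\frac{z}{z+a_i^2}-e,\qquad \psi(y)=\theta(-y).\tag{2.1}$$

The metric is

$$ds^2=-dt^2+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\phi_i^2)+\frac{m}{W\mathcal U}\Big(dt-\sum_ia_i\mu_i^2d\phi_i\Big)^2+\frac{W\mathcal U\,dr^2}{W-m},\tag{2.2}$$

where $\sum\mu_i^2=1$ and $\mathcal U=\sum r^2\mu_i^2/(r^2+a_i^2)$. In even $d$, sums over direction cosines include a term $i=0$, with $a_0=0$ and no angle $\phi_0$.

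The horizon $z_+=r_+^2$ and the temperature satisfy
$$W(z_+)=m,\qquad 2\pi T_Hr_+=\theta(z_+).$$
The function $\theta$ is increasing. At fixed spins, the non-extremal solutions are therefore those with $z_+>z_{\rm ext}\equiv\inf\{z>0:\theta(z)>0\}$. Lowering $z_+$ moves outwards along a ray in the space of the $a_i/r_+$.

We will use the principal tensor [15,16],

$$F=\tfrac12\,dt\wedge d\Big(r^2+\sum_i a_i^2\mu_i^2\Big)+\tfrac12\sum_ia_i\,d\big[(r^2+a_i^2)\mu_i^2\big]\wedge d\phi_i .$$

It is smooth on the axes and the horizon, and obeys

$$\nabla_cF_{ab}=\tfrac12(g_{ca}K_b-g_{cb}K_a),\qquad K=2\partial_t.\tag{2.3}$$

We let it act on vectors by $(FY)^b=Y^aF_a{}^b$. The operator $-F^2$ has eigenvalue $-r^2$ on a timelike plane, and its other eigenvalues are non-negative.

### 2.2 Thermodynamic zero-modes and the ultraspinning surface

The thermodynamic Hessian degenerates when a variation within the MP family preserves $T_H$ and all the $\Omega_i$ [3,4]. With $a_i=r_+\tan(\alpha_i/2)$, we have
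$$2r_+\Omega_i=\sin\alpha_i,\qquad 4\pi r_+T_H=\sum_i\cos\alpha_i+n-2e .$$
The variation $\delta\log r_+=1$, $\delta\alpha_i=\tan\alpha_i$ preserves the $\Omega_i$ and gives $2\pi r_+\delta T_H=-\psi(z_+)$.

The first degeneracy along a ray is thus at $z_+=z_u$, where $z_u$ is the root of $\psi$ in $(a_{n-1}^2,a_n^2)$. If $a_{n-1}^2=a_n^2$, then $z_u=a_n^2$, and the variation is $\delta\alpha_n=-\delta\alpha_{n-1}$ for spins of the same sign. The locus $z_+=z_u$ is the ultraspinning surface.

## 3 Stationary perturbations

### 3.1 Harmonics and perturbations

Suppose first that the $a_i^2$ are distinct and non-zero. A *harmonic* of degree $\kappa\geq2$ consists of a number $\omega>0$ and roots $y_1<\dots<y_\kappa$, lying in the gaps $(a_i^2,a_{i+1}^2)$ with $1\le i<n$, such that

$$\sum_j\frac{\omega}{\omega+y_j}=\frac12,\qquad \psi(y_j)=\sum_{l\neq j}\frac{2y_j}{y_l-y_j}+\frac{y_j-\omega}{y_j+\omega}.\tag{3.1}$$

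A solution exists for every distribution of the roots among the gaps, by Stieltjes' argument [17]. Indeed, (3.1) are the critical point equations of
$$\omega\prod_{j\neq l}|y_j-y_l|\;\prod_j\frac{y_j^{1-e}\prod_i|y_j-a_i^2|}{(y_j+\omega)^2},$$
which vanishes on the boundary of the allowed region and so has an interior maximum. The associated angular function is

$$\mathcal Y=\prod_j\sum_i\frac{\mu_i^2}{a_i^2-y_j}.$$

For equal or vanishing spins, a harmonic is any limit of such data with $\omega>0$, each factor of $\mathcal Y$ being normalized before the limit is taken.

The *leading harmonic* has $\kappa=2$ and both roots in the last gap. Appendix B shows that its $(y_1,y_2,\omega)$ are unique and continuous on the whole of $a\neq0$.

Define
$$R_0=\prod_j(z+y_j),\qquad P=z(W-m),\qquad L_pR=(pR')'-\frac{p\,(2zR'-R)}{z(z-\omega)}.$$
The radial equation is

$$R_0\,L_PR=R\,L_{zW}R_0.\tag{3.2}$$

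We take $z_+>\omega$ throughout, so that $\omega-F^2$ is invertible on and outside the horizon. Starting from $Z=R(z)\mathcal Y$, define

$$Y=(\omega-F^2)^{-1}\Big(\nabla Z-\frac{Z}{2\omega}FK\Big),\qquad V=FY-\frac{Z}{2\omega}K,\tag{3.3}$$

and define $h_{ab}$ by

$$\begin{aligned}(\omega-F^2)_a{}^c\,h_{cb}={}&F_a{}^cF_b{}^d\nabla_cY_d-\omega\nabla_aY_b+\frac{(F^2V)_aK_b-ZF_b{}^c\nabla_aK_c}{2\omega}\\&-\tfrac12K_aV_b+\big(\omega\nabla\!\cdot\!Y-\tfrac12K\!\cdot\!V\big)g_{ab}.\end{aligned}\tag{3.4}$$

**Proposition 1.** *If $R$ solves (3.2), then $h_{ab}$ is symmetric, traceless and transverse, and*
$$\Delta_Lh_{ab}\equiv-\Box h_{ab}-2R_{acbd}h^{cd}=0.$$

The proof is in Appendix A. The perturbation preserves $\mathbb R\times U(1)^n$, and any further isometry which preserves $F$ and $\mathcal Y$.

### 3.2 Boundary conditions

The function $\mathcal Y$ is a polynomial in the $\mu_i^2$, so (3.4) is smooth on all axes. At the horizon, (3.2) has one analytic solution and one logarithmic solution. For the analytic one, $h$ is smooth up to and including the bifurcation surface. This is the horizon condition of [6], and it preserves $T_H$ and the $\Omega_i$.

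Infinity is a regular singular point, with $R\sim r^{2\kappa}$ or $R\sim\varrho\equiv r^{7-d-2\kappa}$. We choose the second behaviour.

At large $r$, $F$ grows like $r$ on its timelike eigenplane. It is bounded on the orthogonal complement, where the component of $K$ is $O(1/r)$. From (3.3), $\nabla Y=O(\varrho/r^2)$ and
$$V=(\omega-F^2)^{-1}\big(F\nabla Z-\tfrac12ZK\big).$$
So $V$ is $O(\varrho/r^2)$ in the plane and $O(\varrho/r)$ in the complement. The right side of (3.4) is then $O(\varrho)$ in general, and $O(\varrho/r^2)$ when both indices lie in the complement. By the symmetry of $h$,
$$h_{ab}=O(r^{5-d-2\kappa}).$$
Since $\kappa\geq2$, the mass and angular momenta are unchanged. We call a non-zero solution obeying both boundary conditions a *zero-mode*.

A zero-mode is not pure gauge. Suppose $h=\mathcal L_\zeta g$, with $\zeta$ smooth, invariant and vanishing at infinity. The tensor $h$ has no components mixing the Killing directions with $(r,\mu_i)$. The part of $\zeta$ along the Killing directions is therefore itself Killing, and we drop it.

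What remains is a 1-form on the Riemannian orbit space, with $\nabla\cdot\zeta=0$ and $\nabla\cdot d\zeta=0$. We integrate by parts. There are no boundary terms, because the lapse vanishes at the horizon and $\zeta=O(r^{2-d})$. This gives $d\zeta=0$. Then $\zeta$ is the gradient of a harmonic function, and a second integration gives $\zeta=0$.

Hence $h=0$. By (A.10), $V$ is a decaying Killing field, so $V=0$. This forces $2zR'=R$, contradicting the decay of $R$.

### 3.3 Strategy to locate the zero-modes

Introduce
$$p_j=\frac{z}{z+y_j},\qquad o_j=\frac{\omega}{\omega+y_j},\qquad A=\sum_{j\neq l}p_jp_l,\qquad B=2\sum_{j\neq l}p_jo_l .$$
Using $1-2o_j=2\sum_{l\neq j}o_l$, we find

$$\frac{L_zR_0}{R_0}=\frac{A-B}{z},\qquad (z+\omega)\frac{R_0'}{R_0}-1=\frac{(z-\omega)B}{z}.$$

We also have $L_PR=(W-m)L_zR+zW'R'$ and $L_z(z+\omega)=0$. The substitution $R=(z+\omega)G$ therefore turns (3.2) into

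$$(P\sigma G')'=QG,\qquad \sigma=\Big(\frac{z+\omega}{z-\omega}\Big)^2,\tag{3.5}$$

$$Q=\frac{(z+\omega)WB}{z(z-\omega)^2}\Big[(z+\omega)\Big(\frac AB-1\Big)+\theta\,(z-\omega)\Big].\tag{3.6}$$

The potential $Q$ does not depend on the mass.

Since $o_j/p_j=[\omega+(z-\omega)o_j]/z$, we can write

$$\frac BA=\frac{2\omega+(z-\omega)\bar o}{z},\tag{3.7}$$

where $\bar o\leq\frac12$ is the mean of $o_j+o_l$ over pairs, with weights $p_jp_l$. For $z>\omega$, the bracket in (3.6) is consequently at least

$$\frac{(z+\omega)(z-3\omega)}{z+3\omega}+\theta\,(z-\omega).\tag{3.8}$$

At $z=\omega$ the bracket equals $-\omega$.

To count zero-modes, put $S=P\sigma G'$ and use the Prüfer angle, $(G,S)=\rho\,(\cos\vartheta,-\sin\vartheta)$. It obeys
$$\vartheta'=\frac{\sin^2\vartheta}{P\sigma}-Q\cos^2\vartheta .$$
Let $\vartheta_+$ be the angle of the regular solution $G_+$, with $\vartheta_+(z_+)=0$. Take any $z_1>\max(z_+,3\omega)$. By (3.8), $Q>0$ beyond $z_1$, so the angle $\vartheta_\infty(z_1)$ of the decaying solution can be chosen in $(0,\pi/2)$. Set
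$$\Delta=\vartheta_+(z_1)-\vartheta_\infty(z_1).$$
This function is continuous in all parameters on $z_+>\max(\omega,z_{\rm ext})$, and has the following standard properties:

- A zero-mode with $k$ nodes exists exactly when $\Delta=k\pi$.
- If $Q\geq0$ on $[z_+,\infty)$, then $\Delta<0$.
- If $G_+$ has $k\geq1$ zeros before $z_1$, then $\Delta>(k-1)\pi$.

**Lemma 2.** *At fixed spins, $\partial_m\Delta<0$ wherever $\Delta=0$.*

*Proof.* We first show that $\bar o$ is non-increasing. Regard the pair $\{j,l\}$ as random, with probability proportional to $p_jp_l$. Since $zp_j'=p_j(1-p_j)$,
$$z\bar o\,'=-\mathrm{Cov}(o_j+o_l,\;p_j+p_l).$$
Let $c_{jl}$ be the covariance of the events that $j$ and $l$ belong to the pair. For $j\ne l$ we have $c_{jl}\leq0$, because $A\leq2(\sum p-p_j)(\sum p-p_l)$. The rows of $c$ sum to zero, so the covariance above equals $-\frac12\sum c_{jl}(o_j-o_l)(p_j-p_l)$. This is non-negative, because the $o_j$ and $p_j$ are ordered alike. By (3.7), $A/B$ is increasing.

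Now write
$$-\hat Q\equiv-\frac{Q}{W'}=\frac{(z+\omega)B}{z-\omega}\,(\chi-1),\qquad \chi=\frac{(z+\omega)(1-A/B)}{\theta\,(z-\omega)}.$$
The function $\chi$ decreases wherever it is positive. So $Q$ changes sign at most once, from negative to positive. Where $Q<0$, we have $z<3\omega$, and $B/z$ is decreasing, so
$$\big(\log(-\hat Q)\big)'\leq\frac1z+\frac2{z+\omega}-\frac2{z-\omega}<0 .$$

Let $G>0$ be a nodeless zero-mode. The function $S$ vanishes at the horizon and at infinity, and $S'=QG$. Hence $Q(z_+)<0$, and $G'<0$ everywhere outside the horizon. It follows that
$$-S(z)=\int_{z_+}^z(-\hat Q)\,G\,dW<-\hat Q(z_+)\,G(z_+)\,(W-m).$$
Multiplying by $-G'/(W-m)$ and integrating gives
$$\int_{z_+}^\infty z\sigma G'^2\,dz<-\hat Q(z_+)\,G(z_+)^2.$$

Finally, let a dot denote $\partial_m$. Then $(G\dot S-S\dot G)'=-z\sigma G'^2$, and the regular solution has $\dot S=-\hat QG$ at the horizon. Integrating from both ends to $z_1$ yields
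$$\rho(z_1)^2\,\dot\Delta=\hat Q(z_+)G(z_+)^2+\int_{z_+}^\infty z\sigma G'^2\,dz<0.\qquad\square$$

## 4 Results and discussion

When $z_{\rm ext}>0$, define

$$\lambda=\frac{2(A-B)}{z\theta'}\bigg|_{z=z_{\rm ext}}.\tag{4.1}$$

**Theorem 3.** *Let $d\geq6$. Fix the spins and a harmonic, and let $z_+$ range over $z_+>\max(\omega,z_{\rm ext})$.*

*(a) The harmonic has no zero-mode for $z_+\geq z_u$.*

*(b) It has a nodeless zero-mode for at most one value of $z_+$. Such a value exists if $\omega\geq z_{\rm ext}$, or if $\lambda<-\frac14$.*

*(c) If $\omega\leq z_{\rm ext}$ and $\lambda<-\frac14$, there is a zero-mode with $k$ nodes for every $k\geq0$. The corresponding black holes accumulate at extremality.*

*Proof.* (a) Appendix B shows that $\theta(z_u)\geq\frac12$ and $\omega\leq0.46\,z_u$. For $z\geq z_u$, put $x=\omega/z\leq0.46$. Then (3.8), multiplied by $(z+3\omega)/z^2$, is at least $\frac32-x-\frac92x^2>0$. So $Q>0$, which gives $\Delta<0$ and excludes all zero-modes.

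(c) For the extremal solution, the indicial equation of (3.2) at $z_{\rm ext}$ has discriminant $1+4\lambda$ when $\omega<z_{\rm ext}$. Substitution in (3.5) gives the same discriminant when $\omega=z_{\rm ext}$. Its solutions thus have infinitely many zeros when $\lambda<-\frac14$. By continuous dependence on compact intervals and Sturm separation, the number of zeros of $G_+$ diverges as $z_+\to z_{\rm ext}$. Hence $\Delta\to\infty$. Together with (a), this shows that $\Delta$ takes every value $k\pi$. It is bounded on compact sets, so these points accumulate at $z_{\rm ext}$.

(b) Uniqueness follows from Lemma 2. Given (c), it remains to treat $\omega\geq z_{\rm ext}$. Near $z=\omega$ we have $Q\leq-c/(z-\omega)^2$ for some $c>0$. Take a fixed test function $f$, equal to $1$ near $\omega$ and vanishing beyond $\omega+\delta$. Then
$$\int_{z_+}^{\omega+\delta}\big(P\sigma f'^2+Qf^2\big)\,dz\to-\infty\qquad\text{as }z_+\to\omega .$$
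If $G_+$ had no zero in this interval, the integral would equal $\int P\sigma G_+^2\,[(f/G_+)']^2\geq0$. So $\Delta>0$ for $z_+$ close to $\omega$, while $\Delta<0$ at $z_u$. $\square$

Our main result is the following.

**Theorem 4.** *For every $d\geq6$ and every spin vector $a\neq0$, there is exactly one horizon radius $r_c(a)$, with $r_c^2>\max(\omega,z_{\rm ext})$, at which the leading harmonic has a nodeless zero-mode. The function $r_c$ is continuous and homogeneous of degree one, and*

$$\max(z_{\rm ext},\omega)<r_c^2<\min\Big\{z_u,\;3\omega,\;\omega\Big(1+\frac1{2\pi T_Hr_c}\Big)\Big\}.\tag{4.2}$$

*Proof.* Appendix B shows that the leading harmonic always has $\omega\geq z_{\rm ext}$ or $\lambda<-\frac14$. Theorem 3 then gives existence, uniqueness and $r_c^2<z_u$.

By Lemma 2, $\Delta$ changes sign at its unique zero. Continuity of $\Delta$ therefore implies continuity of $r_c$. Homogeneity follows by scaling.

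The proof of Lemma 2 shows that $Q(r_c^2)<0$, so (3.8) is negative at $z=r_c^2$. This gives $z<3\omega$. It also gives $\theta(z-\omega)<\omega$, because $(z+\omega)(3\omega-z)\leq\omega(z+3\omega)$ for $z\geq\omega$. $\square$

In the space of the $a_i/r_+$, the critical solutions therefore form a topological sphere $S^{n-1}$. It encloses the ultraspinning surface and passes through the singly-spinning and equal-spin sectors. By compactness, $T_Hr_+$ has a positive lower bound on it. Every continuous path from slow rotation to extremality, or to unbounded $a/r_+$, must cross it.

The scale $\omega$ is algebraic. For $\kappa=2$, the first equation in (3.1) reads $y_1y_2=\omega(y_1+y_2)+3\omega^2$, and $L_zR_0=z-3\omega$. The other equations say that $z-3\omega+\theta R_0'$ vanishes at the zeros of $R_0$. Polynomial division gives

$$\omega=\frac{(d-4)(d-5)}{3(d-2)(d-3)}\,a^2\quad\text{(one spin)},\qquad \omega=\frac{a^2}{3}\quad\text{(equal spins)}.$$

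For one spin, (4.2) implies $a/r_c<a/\sqrt\omega$. The table compares this bound with the numerical onsets of [10].

| $d$ | 6 | 7 | 8 | 9 |
|---|---|---|---|---|
| $a/\sqrt\omega$ | 4.243 | 3.162 | 2.739 | 2.510 |
| $a/r_+$ from [10] | 4.0290 | 3.0875 | 2.7037 | 2.4911 |

In general $\omega\geq a_{n-1}^2/3$, so $\theta(r_c^2)\geq(n-1)/4-e$. Then (4.2) gives $r_c^2=\omega\,[1+O(1/d)]$, uniformly in the spins. For one spin or equal spins, this recovers the large $d$ value $a^2/r_+^2=3$ of [9].

For equal spins and general $\kappa$, we have $\omega=a^2/(2\kappa-1)$, and (4.1) becomes
$$\lambda=\frac{2(\kappa-1)(\kappa-n/e)}{n\,(n/e-1)}.$$
These are the near-horizon eigenvalues of [5,8]. The choice $\kappa=\lceil n/(2e)\rceil$ satisfies Theorem 3(c) in every $d\geq6$. So infinitely many onsets do fit in before extremality, as contemplated in [6].

We now turn to the family studied in [6]. There, the harmonic with two roots between $a^2$ and $b^2$ preserves $U(1)\times U(2)$. Polynomial division gives

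$$30\omega^3+(14a^2-3b^2)\omega^2-4a^2b^2\omega-a^4b^2=0,\qquad 3(y_1+y_2)=a^2+3b^2-3\omega+\frac{a^2b^2}{\omega}.\tag{4.3}$$

**Theorem 5.** *Let $d=7$, with spins $(a,a,b)$ and $a,b\geq0$. This harmonic has a continuous onset line for $b\geq a$, joining the singly-spinning and equal-spin sectors. The line continues into $b<a$ and ends on the extremality curve at some $b/a>0$.*

*Proof.* For $b\geq a$, the harmonic is the leading one, and Theorem 4 applies. Appendix C shows that it has no zero-mode at any positive temperature when $b/a$ is small.

By Lemma 2, the set of ratios $b/a$ with a nodeless zero-mode is open. Let $\beta>0$ be the lower endpoint of the component containing $1$. There is no such mode at $\beta$, so $\omega<z_{\rm ext}$ there, by Theorem 3(b). As $b/a\to\beta$, the critical $z_+$ stays below $3\omega$. A limit point above $z_{\rm ext}$ would be a zero of $\Delta$. Hence the critical $z_+$ tends to $z_{\rm ext}$. $\square$

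The reservation expressed in [6] about small $b$ was therefore justified for this branch. Those black holes still have a zero-mode before extremality, by Theorem 4, but it belongs to the leading harmonic, which breaks $U(2)$ when $b<a$.

Three problems remain open here. Theorem 3(a) proves the ultraspinning conjecture for all our harmonics, but the full conjecture requires control of the other polarizations. We have not constructed the growing modes expected beyond the onset. Nor have we constructed the new stationary black holes which should bifurcate from it.

## Appendix A: Proof of Proposition 1

It suffices to work at generic points, with distinct non-zero $a_i^2$. The other cases follow by continuity of (3.2)–(3.4). The notation introduced below is local to this appendix.

### A.1 Canonical frame

Let $N=\lfloor d/2\rfloor$ and $\xi_1=-r^2$. Let $\xi_2,\dots,\xi_N$ be the roots of $\sum_i\mu_i^2/(a_i^2-\xi)$. The indices $k,l$ run from $1$ to $N$. The indices $\alpha,\beta$ also include, in odd $d$, a fixed node $\xi_0=0$. There are thus $n+1$ nodes. Define
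$$\Pi=\prod_\alpha(\xi-\xi_\alpha),\qquad E_\alpha=\frac{\Pi}{\xi-\xi_\alpha},\qquad U_\alpha=E_\alpha(\xi_\alpha),\qquad\mathcal P=\prod_i(\xi-a_i^2).$$
Set $X_\alpha=\mathcal P$, except that $X_1=\mathcal P-(-1)^nm(-\xi)^e$. Put $s_\alpha=X_\alpha(\xi_\alpha)/U_\alpha$.

Identify a polynomial $f=f_n\xi^n+\dots$ with the 1-form
$$-2f_n\,dt+2\sum_i\frac{f(a_i^2)}{a_i\mathcal P'(a_i^2)}\,d\phi_i .$$
Equations (2.3), (3.3) and (3.4) are covariant under $g\to cg$, $F_{ab}\to cF_{ab}$, $K^a\to K^a/c$. Taking $c=-4$ gives the canonical form [15,16]

$$g=\sum_k\frac{d\xi_k^2}{\xi_ks_k}+\sum_\alpha s_\alpha E_\alpha^2,\qquad F=\sum_kd\xi_k\wedge E_k,\qquad K=\sum_\alpha s_\alpha E_\alpha .$$

Let $\epsilon_\alpha$ be the vector obtained from $E_\alpha$ by raising its index. Then $F\partial_k=\epsilon_k$ and $F\epsilon_\alpha=-\xi_\alpha\partial_\alpha$. The connection follows from
$$\partial_kE_k=0,\qquad \partial_kE_\alpha=\frac{E_k-E_\alpha}{\xi_\alpha-\xi_k}\quad(\alpha\neq k).$$

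Let $f$ denote a collection of functions of one variable, one near each node. Write $f_\alpha$ for the values and $f[\alpha,\beta]$ for the divided differences, which are derivatives when $\alpha=\beta$. Define
$$\{f\}=\sum_\alpha\operatorname{Res}_{\xi_\alpha}\frac f\Pi,\qquad \{f\}_\alpha=\Big\{\frac{f}{\xi-\xi_\alpha}\Big\},\qquad \mathcal D=\xi\partial_\xi-e .$$
We will repeatedly use
$$\partial_k\{f\}=\{f\}_k,\qquad\{\xi f\}_\alpha=\xi_\alpha\{f\}_\alpha+\{f\},\qquad\sum_\beta s_\beta \tilde f_\beta f[\alpha,\beta]=\{X\tilde ff\}_\alpha-f_\alpha\{X\tilde f\}_\alpha .$$
If $f$ is the same polynomial at all nodes, then $\{f\}=0$ for $\deg f<n$, and $\{f\}_\alpha=0$ for $\deg f\leq n$.

Call a tensor $D$ *diagonal* if it acts as a scalar $D_\alpha$ on the span of $\partial_\alpha,\epsilon_\alpha$. With $\nu_k=1$ and $\nu_0=\frac12$,

$$\operatorname{tr}D=2\sum_\alpha\nu_\alpha D_\alpha,\qquad(\operatorname{div}D)_k=\partial_kD_k+\sum_{\alpha\neq k}\nu_\alpha\frac{D_k-D_\alpha}{\xi_k-\xi_\alpha}.\tag{A.1}$$

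Let $\langle f\rangle$ be the diagonal tensor with entries $\{f\}_\alpha$. Then
$$\operatorname{tr}\langle f\rangle=\{(2\mathcal Df+f)/\xi\},\qquad \operatorname{div}\langle f\rangle=\tfrac12\,d\operatorname{tr}\langle f\rangle .$$

We write $(b\,|\,f)$ for the tensor with components $b$ on $(\partial_k,\partial_l)$, components $f$ on $(\epsilon_\alpha,\epsilon_\beta)$, and no mixed components. For $\hat Y=\sum\tau_kd\xi_k$ and $\hat V=\sum s_\alpha v_\alpha E_\alpha$, differentiation gives

$$2\nabla\hat Y=\big(\tau[k,l]\,\big|-(\xi\tau)[\alpha,\beta]\big)+\langle\xi X\tau\rangle,\qquad\operatorname{div}\hat Y=\{\mathcal D(X\tau)+X\tau\},\tag{A.2}$$

$$\mathcal L_{\hat V}g(\partial_k,\epsilon_\alpha)=v[k,\alpha],\qquad d\hat V=\sum_k\{Xv\}_k\,d\xi_k\wedge E_k,\qquad\epsilon_\alpha\cdot\Box\hat V=\{\mathcal D(Xv)\}_\alpha.\tag{A.3}$$

For the second identity in (A.3), note that $\hat V$ is the polynomial interpolating $Xv$ at the nodes. For the third, put $\Phi=\langle Xv\rangle$ and use (2.3):
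$$\Box\hat V=\operatorname{div}d\hat V=F\operatorname{div}\Phi+\tfrac12(\operatorname{tr}\Phi-\Phi)K .$$

### A.2 Separated equations

Up to a constant, $Z=\prod_kR_k(\xi_k)$. Here $R_1(\xi)=R(-\xi)$, and $R_k=\prod_j(\xi-y_j)$ for $k\geq2$. Put $w=-\omega$, $v_0=1/(2w)$, and
$$u=\frac{R'}{R},\qquad v=\frac{\xi u-\frac12}{\xi-w},\qquad\tau=\frac{v-v_0}{\xi},\qquad\text{so that}\quad u=v-w\tau .$$
Then (3.3) gives $Y=Z\hat Y$ and $V=Z\hat V$. All the $R_k$ solve the same equation,

$$\mathcal D(Xu)+Xu+\xi Xu^2=2Xv+c.\tag{A.4}$$

For the polynomial solution, this defines $c(\xi)$. The conditions (3.1) remove its poles at $w$ and at the $y_j$, so $c$ is a polynomial of degree less than $n$. For $R_1$, (A.4) is (3.2). At the node $\xi_0$ we use any local solution with $R(0)\neq0$.

The polynomial $\Lambda=\mathcal DX$ is the same at every node. Set $\eta=\mathcal D(Xv)+\xi Xuv$. Applying $\mathcal D$ twice to $\xi XR'=(\xi-w)XvR+\frac12XR$, and using (A.4), gives

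$$(\xi-w)\eta=\xi c-\tfrac12\Lambda+\xi X\big(v-\tfrac12u\big),\tag{A.5}$$

$$\mathcal D\eta+\xi u\eta=\big(\xi c-\tfrac12\Lambda\big)v+\frac{\Theta}{\xi-w},\qquad\Theta=\mathcal D\big(\xi c-\tfrac12\Lambda\big)-\tfrac14\Lambda.\tag{A.6}$$

The polynomial $\Theta$ has degree at most $n$, and $\Theta(0)=0$ in even $d$. Also $\Theta(w)=0$, because the other terms in (A.6) are regular at $w$ for the polynomial solution. From now on, the $R_k$ may be arbitrary local solutions of (A.4).

Let $M=\mathcal D(X\tau)+X\tau+\xi Xu\tau$. Then $\operatorname{div}Y=Z\{M\}$, and (A.4) gives

$$wM+Xv-\eta=-c.\tag{A.7}$$

We claim that

$$\frac hZ=\big(w\tau_k\tau_l-\tfrac12\tau[k,l]\;\big|\;v_\alpha v_\beta+\tfrac12v[\alpha,\beta]\big)+\langle\eta\rangle=\hat V\hat V+w\hat Y\hat Y-\nabla\hat Y+\big\langle\eta+\tfrac12\xi X\tau\big\rangle.\tag{A.8}$$

The two forms agree by (A.2). Substitution in (3.4) reduces that equation to the three identities

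$$\begin{aligned}(\xi_k-w)\big(w\tau_k\tau_l-\tfrac12\tau[k,l]\big)&=wu_k\tau_l+\tfrac w2\tau[k,l]-\tfrac12v[k,l],\\
(\xi_\alpha-w)\big(v_\alpha v_\beta+\tfrac12v[\alpha,\beta]\big)&=\xi_\alpha\xi_\beta\big(u_\alpha\tau_\beta+\tfrac12\tau[\alpha,\beta]\big)-\tfrac w2v[\alpha,\beta]+v_0\xi_\alpha v_\alpha-\tfrac12v_\beta,\\
(\xi_\alpha-w)\{\eta\}_\alpha&=\tfrac12(\xi_\alpha+w)\{\xi X\tau\}_\alpha+\tfrac12v_0\xi_\alpha\{X\}_\alpha-w\{M\}-\tfrac12\{Xv\}.\end{aligned}$$

The first two follow from the definitions, and the third from (A.5) and (A.7). In particular, $h$ is symmetric.

### A.3 Gauge conditions

From (A.8),
$$\operatorname{tr}h/Z=\big\{Xv^2+w\xi X\tau^2+\tfrac12X\tau+(2\mathcal D\eta+\eta)/\xi\big\}.$$
By (A.5) and (A.6), the expression in braces equals $2\Theta/[\xi(\xi-w)]$. All its poles are at nodes, and it is $O(\xi^{n-2})$ at infinity. The residues therefore sum to zero, and $\operatorname{tr}h=0$.

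The second form of (A.8), with Ricci-flatness and the vanishing trace, gives
$$\operatorname{div}(h/Z)=\iota_{\hat V}d\hat V+w\hat Y\operatorname{div}\hat Y-\tfrac12\,d\operatorname{div}\hat Y .$$
Adding the contraction of $h/Z$ with $d\log Z$, we obtain

$$\begin{aligned}(\operatorname{div}h)_k/Z&=w\tau_k\{M\}-\tfrac12\{M\}_k+\tfrac12\tau_k\{\xi Xu\}_k-v_k\{Xv\}_k+u_k\{\eta\}_k\\&=\tau_k\big\{(\xi-w)\eta-\xi X(v-\tfrac12u)\big\}_k+(\tau_k-v_0\partial_k)\{wM+Xv-\eta\}.\end{aligned}$$

Both terms vanish, by (A.5) and (A.7).

### A.4 The Lichnerowicz equation

Write $(F\cdot h)_{ab}=F_a{}^ch_{cb}+F_b{}^ch_{ac}$. This operation is modelled on Rüdiger's invariant for spinning particles [18].

The Ricci identity applied to (2.3) shows that the derivation $F\cdot$ annihilates the Riemann tensor, since the two index pairs give opposite contributions. For transverse $h$, (2.3) also gives $\Box(F\cdot h)=F\cdot\Box h+\mathcal L_{K\cdot h}\,g$, the terms in $\nabla K$ cancelling. Hence

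$$F\cdot\Delta_Lh=\Delta_L(F\cdot h)+\mathcal L_{K\cdot h}\,g.\tag{A.9}$$

Our perturbation satisfies

$$F\cdot h=\mathcal L_Vg,\qquad K\cdot h=\Box V.\tag{A.10}$$

In the first relation, both sides have only the mixed components $Z(u_kv_\alpha+v[k,\alpha])$. For the second, (A.4) gives $\Box Z=2Z\{Xv\}$. Then (A.3) and (A.8) give

$$\begin{aligned}\epsilon_\alpha\cdot\Box V/Z&=\{\eta\}_\alpha-v_\alpha\{\xi Xu\}_\alpha+\xi_\alpha u_\alpha\{Xv\}_\alpha+2v_\alpha\{Xv\},\\ h(K,\epsilon_\alpha)/Z&=\{\eta\}_\alpha+v_\alpha\{Xv\}+\tfrac12\{Xv\}_\alpha-\tfrac12v_\alpha\{X\}_\alpha .\end{aligned}$$

Their difference is $v_\alpha\{X[(\xi-w)v-\xi u+\frac12]\}_\alpha=0$.

Since $\Delta_L\mathcal L_Vg=-\mathcal L_{\Box V}g$, (A.9) and (A.10) show that $D=\Delta_Lh$ commutes with $F$. So $D$ is diagonal. It is also traceless and transverse. We now show that it vanishes.

The tensor $D$ is linear in each $R_k$. Eliminating second derivatives with (A.4), we can write
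$$D_\alpha=Z\sum_Ic_{\alpha I}(\xi)\,u_I,\qquad u_I=\prod_{k\in I}u_k ,$$
where the $u_k$ can be chosen freely at a point.

Only sets with $|I|\leq2$ occur. To see this, note that the diagonal frame components of $h/Z$ are affine in the $u_k$, and that the $(\alpha,\beta)$ component involves only $u_\alpha$ and $u_\beta$. For a unit frame vector $\hat e$,

$$(\Box h)(\hat e,\hat e)=\Box[h(\hat e,\hat e)]-4\nabla_c[h(\nabla^c\hat e,\hat e)]+2h(\Box\hat e,\hat e)+2h(\nabla_c\hat e,\nabla^c\hat e).\tag{A.11}$$

The first term raises the degree by at most one. The second differentiates the $(\alpha,\beta)$ component only along $\xi_\alpha$ or $\xi_\beta$, which does not raise it above two.

Suppose $D\neq0$, and take $I$ of maximal size with some $c_{\alpha I}\neq0$. For $k\notin I$, the coefficient of $u_Iu_k$ in $(\operatorname{div}D)_k$ gives $c_{kI}=0$. The coefficient of $u_I$ then shows that
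$$\sum_\alpha\frac{\nu_\alpha c_{\alpha I}}{\xi-\xi_\alpha}$$
vanishes at the $N-|I|$ points $\xi_k$ with $k\notin I$. Tracelessness makes this function $O(\xi^{-2})$. Its numerator thus has degree at most $|I|-2$ in even $d$, and at most $|I|-1$ in odd $d$. For $d\geq6$ it must vanish identically, except possibly when $d=7$ and $|I|=2$.

In that case the same count succeeds once $c_{0I}=0$. Apply (A.11) to the unit vector $\hat e_0$ along $\epsilon_0$, with $I=\{k,l\}$, and put $C=s_ks_l/[(\xi_k-w)(\xi_l-w)]$.

- By (A.5), the coefficient of $u_k$ in $h(\hat e_0,\hat e_0)/Z$ is $s_k(\xi_k+w)/[2(\xi_k-w)^2]$. The first term of (A.11) therefore contributes $-wC$ to the coefficient of $Zu_ku_l$.
- Since $\nabla_{\hat e_0}\hat e_0=-\frac12\sum s_k\partial_k$, the last term contributes $+wC$.
- The middle terms contribute nothing. Neither does the curvature term, because $R(\hat e_0,\cdot,\hat e_0,\cdot)$ commutes with $F$ and so is diagonal.

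Thus $c_{0I}=0$, and $D=0$. $\square$

## Appendix B: Estimates on the roots

**Two roots in one gap.** For $\kappa=2$, (3.1) gives

$$\psi(y_1)=\frac{y_1+3\omega}{y_2-y_1}=\frac{2y_1}{y_2-y_1}+1-2o_1,\qquad\psi(y_1)+\psi(y_2)=-1.\tag{B.1}$$

The function $\psi$ decreases in each gap, and the right side of the first equation decreases with $y_2/y_1$. Raising $y_1$ lowers $y_2$, by the second equation. It therefore lowers the left side of the first equation and raises its right side. The solution is unique.

For continuity, let the spins converge. If the gap closes, both roots converge to its endpoint. Otherwise, $\psi(y_1)>0$ and $\psi(y_2)<-1$ keep the roots apart. Then (B.1) bounds $\psi(y_j)$, which keeps them away from non-zero endpoints.

If the last gap has $a_{n-1}\to0$, we still cannot have $y_1\to0$. In that limit $\psi(y_1)\geq n-1-e-o(1)>0$, whereas $y_1+3\omega\leq4y_1\to0$. The limit therefore solves (B.1), and uniqueness gives continuity.

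**The ultraspinning surface.** We prove that $\theta(z_u)\geq\frac12$ and $\omega\leq0.46\,z_u$ for every harmonic. It suffices to take distinct spins. Scale $z_u=1$, and write $\alpha=a_n^2$ and $\beta=a_{n-1}^2$.

By (3.1), $y_1>\omega$ and $\psi(y_1)>0$, so $y_1<1$. Also $y_2<\alpha$. The inequality $o_1+o_2\leq\frac12$ reads $3\omega^2+(y_1+y_2)\omega\leq y_1y_2$, and the resulting bound on $\omega$ increases with $y_1$ and $y_2$. For $\alpha\leq2$, it gives $3\omega^2+3\omega\leq2$, so $\omega<0.46$.

If $d\geq7$, the equation $\psi(1)=0$ implies $1/(\alpha-1)\geq1/(1-\beta)$. Hence $\alpha+\beta\leq2$. The last two spins then contribute at least $1$ to $\theta(1)$, and each other spin at least $\frac12$. So $\theta(1)\geq n/2-e\geq\frac12$.

If $d=6$, then $\beta=(3-\alpha)/(1+\alpha)$ and $\alpha\leq3$. This gives
$$\theta(1)=\frac{1+\alpha}4+\frac1{1+\alpha}-\frac12\geq\frac12 .$$
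It remains to bound $\omega$ for $2<\alpha\leq3$. The inequality $\psi(y_1)>2y_1/(\alpha-y_1)$ reads $7y_1^2<(\alpha+5\beta)y_1+\alpha\beta$. Here $\alpha+5\beta\leq\frac{11}3$ and $\alpha\beta\leq\frac23$, so $y_1<\frac23$. Then $3\omega^2+\frac{11}3\omega\leq2$, and again $\omega<0.46$.

**Extremality.** We prove that the leading harmonic has $\omega\geq z_{\rm ext}$ or $\lambda<-\frac14$. Assume $z_{\rm ext}>0$, and evaluate everything at $z=z_{\rm ext}$. Put $x_i=z/(z+a_i^2)$, so that $\sum x_i=e$. With $p=z/(z+y)$,

$$\psi(y)=\sum_i\frac{x_i(1-x_i)}{x_i-p},\qquad z\theta'=\sum_ix_i(1-x_i).\tag{B.2}$$

Let $s=p_1+p_2$. Then $\omega\geq z_{\rm ext}$ is equivalent to $s\leq\frac12$.

We claim that $s\leq x_{n-1}+x_n$. This is trivial if $x_{n-1}=x_n$. Otherwise $x_n<p_2<p_1<x_{n-1}\leq\frac12$. If the claim failed, we would have $x_{n-1}-p_1<p_2-x_n$ and $x_{n-1}-p_2<p_1-x_n$. Then (B.2) would give $\psi(y_1)+\psi(y_2)>0$, contradicting (B.1).

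Hence $s\leq2e/n$. This is at most $\frac12$ in every $d\geq6$ except $d=7$.

Now let $d=7$ and $\frac12<s\leq\frac23$. Put
$$q=p_1p_2,\qquad\delta=p_1-p_2,\qquad D=B-A=q\,(3\omega/z-1).$$
Since $z\theta'\leq\frac23$, it suffices to show that $D>\frac1{12}$. Suppose instead that $D\leq\frac1{12}$.

If $\delta\geq\frac14$, then $p_1>\frac38$. The claim above gives $x_1<\frac12$, so $x_1,x_2\in(\frac38,\frac12)$ and $p_2<\frac14$. By (B.2), $\psi(y_1)\geq\frac{15}4-1$. But (B.1) gives $\psi(y_1)=(D+p_2)/\delta\leq\frac43$. This is a contradiction, so $\delta<\frac14$.

We therefore have $4q>s^2-\frac1{16}$. The first equation in (3.1) now gives
$$D^2+sD=q(3-4s+4q)>\tfrac14\big(s^2-\tfrac1{16}\big)\big(s^2-4s+\tfrac{47}{16}\big).$$
The right side is concave on $[\frac12,\frac23]$, with endpoint values $\frac{57}{1024}$ and $\frac{5665}{82944}$. Both exceed the corresponding values of $\frac1{144}+\frac s{12}$. Since $D>-q>-s/2$, it follows that $D>\frac1{12}$, a contradiction.

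## Appendix C: The symmetric harmonic at small $b$

Set $a=1$ and let $b\to0$. From (4.3) and $\theta(z_{\rm ext})=0$,
$$z_{\rm ext}\sim b/\sqrt2,\qquad\omega/z_{\rm ext}\to\gamma\equiv1/\sqrt7,\qquad y_1+y_2\to\tfrac13 .$$
With $R=R_0f$ and $\sigma_0=R_0^2/(z-\omega)^2$, (3.2) becomes $(P\sigma_0f')'=\sigma_0\mathcal Vf$, where $\mathcal V=m(z-3\omega)/R_0$. A zero-mode must satisfy

$$\int_{z_+}^\infty\sigma_0\big(Pf'^2+\mathcal Vf^2\big)\,dz=0.\tag{C.1}$$

This requires $z_+<3\omega<2z_{\rm ext}$, and hence $m\to1$.

Write $z=z_{\rm ext}(1+s)$. Uniformly for $0\leq s\leq1$,
$$\mathcal V\to\frac{3(1+s-3\gamma)}{1+s+\gamma},\qquad \frac{z_{\rm ext}\,\sigma_0'}{\sigma_0}\to-\frac{4\gamma}{(1+s)^2-\gamma^2}.$$
The first limit is concave in $s$. So for small $b$, we have $\mathcal V\geq-0.3+1.38\,s$ and $z_{\rm ext}\sigma_0'/\sigma_0\geq-1.77$. Also $P\geq2(z-z_+)^2$, because $P''\geq4$.

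Take $\varphi=\frac12\sigma_0(z-z_+)(1-s)$, which vanishes at both ends of $[z_+,2z_{\rm ext}]$. Completing the square gives
$$\sigma_0Pf'^2\geq\Big(\varphi'-\frac{\varphi^2}{\sigma_0P}\Big)f^2-(\varphi f^2)' .$$
On this interval, the integrand of (C.1) is therefore bounded below, up to a total derivative, by $\sigma_0f^2$ times
$$\tfrac12(1-s)(1-1.77s)-\tfrac s2-\tfrac18(1-s)^2-0.3+1.38s=0.075-0.255s+0.76s^2>0 .$$
Beyond the interval, $\mathcal V>0$. So (C.1) cannot hold, and there is no zero-mode.
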